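\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\FE}{FE}
\DeclareMathOperator{\MCF}{MCF}
\DeclareMathOperator{\dist}{dist}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\choices}{\mathbb{A},\mathbb{S},\mathbb{T}}
\newcommand{\FEP}{\FE_s^{\omega,\mathrm{dec}}(\Gamma;\choices)}

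\begin{document}

\title{A direct approach to period functions for Maass cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pohl proved that, for cofinite Fuchsian groups with cusps whose Ford domain satisfies a geometric condition, the Maass cusp forms correspond to the regular $1$-eigenfunctions of a finite-term transfer operator. We give a short proof which uses no cohomology and is explicit in both directions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\subset\PSL_2(\R)$ be a cofinite Fuchsian group with cusps, acting on the upper half plane $\h$. Under a condition (A) on the Ford domain of $\Gamma$, Pohl \cite{Po12} identified the Maass cusp forms for $\Gamma$ with the regular $1$-eigenfunctions of a finite-term transfer operator for the geodesic flow on $\Gamma\backslash\h$. In this article we give a short proof of her theorem. Its main tools are a power series and the divergence theorem.

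The prototype of the theorem concerns $\PSL_2(\Z)$. Lewis and Zagier \cite{LZ01} used $L$-series and Mellin transforms to match the Maass cusp forms for this group with the \emph{period functions}, which are the sufficiently regular solutions of
\begin{equation}\label{three}
 f(t)=f(t+1)+(t+1)^{-2s}f\Big(\frac{t}{t+1}\Big),\qquad t>0.
\end{equation}
Bruggeman \cite{Br97} studied this correspondence by means of hyperfunctions, and Deitmar and Hilgert \cite{DH07} extended it to subgroups of finite index. For other lattices, substitutes for \eqref{three} are supplied by the discretization of the geodesic flow in \cite{Po14}. They were related to Maass cusp forms for Hecke triangle groups in \cite{MP13}, for $\Gamma_0(p)$ in \cite{Po13}, and in the following generality in \cite{Po12}.

\begin{thmA}
Suppose that $\Gamma$ satisfies \textup{(A)} and that $0<\Rea s<1$. For all choices $\choices$ in the discretization, the space $\MCF_s(\Gamma)$ of Maass cusp forms with eigenvalue $s(1-s)$ is isomorphic to the space $\FEP$ of regular $1$-eigenfunctions of the transfer operator $\mc L_{F,s}$.
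\end{thmA}

The proof in \cite{Po12} turns an eigenfunction into a cocycle on generators of $\Gamma$, checks case by case the relations given by Poincar\'e's polyhedron theorem, and verifies that the cocycle is parabolic. The cusp form is then obtained from the memoir of Bruggeman, Lewis and Zagier \cite{BLZ15}, which identifies $\MCF_s(\Gamma)$ with a parabolic cohomology space and contains the analytic part of the work. We know of no other proof in this generality. The survey \cite{PZ20} and the recent articles \cite{BCP24, BCMP26} on real weights and on rank one spaces also proceed through cohomology.

We construct the cusp form directly. An eigenfunction of $\mc L_{F,s}$ is a family of functions $f_e$ on boundary arcs, indexed by the transversally oriented edges $e$ of a tessellation of $\h$ by ideal polygons. We show that each $f_e$ is the boundary value of a Laplace eigenfunction $u_e$ defined on \emph{all} of $\h$. If $\bar e$ denotes the edge opposite to $e$, the functional equations then say that
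\begin{equation}\label{inv}
 u=u_e+u_{\bar e}
\end{equation}
does not depend on $e$. Hence $u$ is $\Gamma$-invariant. One estimate for $u_e$ shows both that $u$ is a cusp form and that its period integrals give back the $f_e$. Finally, a period integral determines the Cauchy data of a cusp form along the edge, and hence the cusp form.

Several ingredients have a history. The period integral, and the idea of enlarging a domain of analyticity by iterating the functional equation (``bootstrapping''), are taken from \cite[II.2 and III.4]{LZ01}. Indexing by edges is the point of view of modular symbols, developed for Maass forms by Manin \cite{Ma10}. Lemma~\ref{lift} is the correspondence between analytic functions and boundary germs from \cite{BLZ13}, and the series \eqref{avg} is a one-sided average as in \cite{BLZ15}. Closest to \eqref{inv} is the recovery of an eigenfunction from a cocycle with values in boundary germs in \cite{BLZ15}, which is carried out on the Farey tessellation in \cite{BCP24}. The simplification here comes from continuing the germs to global eigenfunctions before anything else is done. This removes the need for cohomology, for modules of germs, for the resolvent kernel and for a presentation of $\Gamma$. Apart from textbook facts, our proof quotes only the geometric construction by which $\mc L_{F,s}$ is defined.

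Section~\ref{sec_prelims} contains the definitions, with the modular group as a running example. In Section~\ref{sec_isom} we prove Theorem~A, in fact for an arbitrary ideal tessellation. Section~\ref{sec_choices} discusses the role of the choices and of the hypotheses.

\section{Tessellations, transfer operators, and period functions}\label{sec_prelims}

Throughout, $z=x+iy$ and $\sigma=\Rea s\in(0,1)$. Analytic means real-analytic, $\nabla$ is the Euclidean gradient, and a \emph{Laplace eigenfunction} is a solution of
\[
 -y^2(v_{xx}+v_{yy})=s(1-s)v .
\]
Fixed points of parabolic elements of $\Gamma$ are called \emph{cuspidal}.

Every isometry $g$ of $\h$, orientation-preserving or not, extends to a conformal or anticonformal map of $P^1(\C)$. We write $|g'|$ for its stretching factor and set
\[
 \tau_s(g^{-1})\varphi=|g'|^s\cdot(\varphi\circ g).
\]
A function $\varphi$ on an open subset of $P^1(\R)$ or $P^1(\C)$ is specified by its values at the finite points. It is called analytic (smooth) at $\infty$ if $|z|^{-2s}\varphi(-1/z)$ extends analytically (smoothly) to $0$. With this convention, $\tau_s$ preserves analyticity and smoothness.

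\subsection{Ideal tessellations}

An \emph{ideal tessellation} for $\Gamma$ is a $\Gamma$-invariant, locally finite, side-to-side tiling $\mc T$ of $\h$ with finitely many $\Gamma$-orbits of tiles, in which each tile is a closed ideal polygon with finitely many vertices, all of them cuspidal.

An \emph{edge} $e$ is a side of a tile together with one of the two open half planes bounded by it. We denote this half plane by $H_e$ and say that $e$ points into it. The same side with the other half plane is the edge $\bar e$. Let $I_e\subset P^1(\R)$ be the open arc bordering $H_e$, and let $J_e=P^1(\R)\sm I_e$. The group $\Gamma$ acts on the edges with finitely many orbits. The action is free, because a nontrivial element fixing a cuspidal point is parabolic and has no second fixed point.

For a tile $P$ let $E(P)$ be the set of its sides, taken as edges pointing into $P$. If $\bar e\in E(P)$, we call the other elements $e'$ of $E(P)$ the \emph{predecessors} of $e$ and write $e'\prec e$. They are the edges through which a geodesic can enter $P$ before it leaves through $e$. Note that $e'\prec e$ implies $J_{e'}\subsetneq J_e$.

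\subsection{The cross section and its transfer operators}\label{sec_cross}

Suppose that $\infty$ is cuspidal, and let $\mc K$ be the set of $z\in\h$ with $|cz+d|>1$ for all bottom rows $(c,d)$, $c\neq0$, of elements of $\Gamma$. The sides of $\mc K$ are arcs of semicircles $|cz+d|=1$. Condition~(A) demands that each side contains the summit of its semicircle as an interior point.

We recall the discretization which is attached to this situation in \cite{Po14}; summaries are given in \cite[Section~3]{Po14} and \cite[Section~2]{Po12}. The vertical rays above the summits and above the real vertices of $\mc K$ cut $\overline{\mc K}$ into triangles and quadrilaterals, whose $\Gamma$-translates tile $\h$. These translates are glued along the images of the non-vertical sides. The triangles assemble in pairs, the quadrilaterals assemble in finite cycles around a vertex, and the right angles at the summits combine to straight angles. The outcome is as follows.
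\begin{itemize}
\item The glued polygons (the translates of the \emph{cells} of \cite{Po14}) form an ideal tessellation $\mc T$ for $\Gamma$. The cross section for the geodesic flow consists of the unit tangent vectors which are based on a side of a tile and transversal to it, taken modulo $\Gamma$.
\item The choices $\choices$ single out a system $(e_\alpha)_{\alpha\in\Sigma}$ of representatives for the $\Gamma$-orbits of edges, all of them vertical. The cross section is represented by the vectors which are based on some $e_\alpha$ and point into $H_{e_\alpha}$.
\end{itemize}

Put $I_\alpha=I_{e_\alpha}$. On forward endpoints of geodesics, the first return map induces a map $F$ on $\coprod_\alpha I_\alpha\times\{\alpha\}$. It has one branch for each relation $e_\alpha\prec g.e_\beta$ with $g\in\Gamma$, namely $F(t,\alpha)=(g^{-1}.t,\beta)$ for $t\in g.I_\beta$. The transfer operator $\mc L_{F,s}f(p)=\sum_{F(q)=p}|F'(q)|^{-s}f(q)$ therefore acts on vectors $f=(f_\alpha)_{\alpha\in\Sigma}$ by
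\begin{equation}\label{TO}
 (\mc L_{F,s}f)_\beta=\sum_{(g,\alpha)\colon g.e_\alpha\prec e_\beta}\tau_s(g)f_\alpha\qquad\text{on $I_\beta$.}
\end{equation}
The formulas for Situations (1a)--(3b) in \cite[Section~2.5]{Po12} list the terms of this sum.

\subsection{Period functions}\label{sec_per}

For any ideal tessellation $\mc T$, let $\FE_s(\mc T)$ be the space of families $f=(f_e)$, indexed by all edges, such that for every $e$:
\begin{itemize}
\item[(P1)] $f_e$ is analytic on $I_e$, and $f_{g.e}=\tau_s(g)f_e$ for all $g\in\Gamma$;
\item[(P2)] $f_e=\sum_{e'\prec e}f_{e'}$ on $I_e$;
\item[(P3)] the function $\psi_e$ which equals $f_e$ on $I_e$ and $-f_{\bar e}$ on $I_{\bar e}$ extends smoothly to $P^1(\R)$.
\end{itemize}

For the tessellation of Section~\ref{sec_cross} this is the space in Theorem~A. To see this, extend a vector $(f_\alpha)$ to a family by $f_{g.e_\alpha}=\tau_s(g)f_\alpha$, which is possible because $\Gamma$ acts freely. The space $\FEP$ is defined in \cite[Section~2.6]{Po12} by four conditions. The first two ask that each $f_\alpha$ be analytic and that $f=\mc L_{F,s}f$. By \eqref{TO} they amount to (P1) and (P2). For the other two, write $\bar e_\alpha=g.e_\beta$. They ask that $\psi_{e_\alpha}$ extend smoothly to $P^1(\R)$ if $g.\infty=\infty$, and to $\R$ if $g.\infty\neq\infty$ (Situations (1a) and (3b) there). In the second case smoothness at $\infty$ is automatic, since $\psi_{e_\alpha}=-\tau_s(g)\psi_{e_\beta}$ and $g^{-1}.\infty\in\R$. So these two conditions amount to (P3), and we have an isomorphism
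\begin{equation}\label{same}
 \FE_s(\mc T)\to\FEP,\qquad (f_e)\mapsto(f_{e_\alpha})_{\alpha\in\Sigma}.
\end{equation}

Conditions (P1)--(P3) are preserved when $\Gamma$, $\mc T$ and $f$ are transported by any isometry of $\h$. We may thus bring a given edge $e$ into \emph{standard position}, in which $e=i\R_{>0}$ and $I_e=(0,\infty)$. Such coordinates are unique up to dilations and the reflection $\iota(z)=1/\bar z$, which exchanges the two ends of $e$.

\begin{example}\label{modular}
For $\PSL_2(\Z)$, Section~\ref{sec_cross} yields the Farey tessellation. There is one orbit of edges, that of the imaginary axis $e$ pointing to the right. The predecessors of $e$ are the other two sides of the triangle with vertices $-1,0,\infty$, and (P2) is equation~\eqref{three}.
\end{example}

\subsection{Maass cusp forms and period integrals}\label{sec_mcf}

Let $u$ be a bounded $\Gamma$-invariant Laplace eigenfunction. Move any cusp to $\infty$, with width $1$, and expand $u$ in a Fourier series (see \cite[Chapter~3]{Iw02}). Only the terms $\sqrt y\,K_{s-1/2}(2\pi|n|y)e^{2\pi inx}$ with $n\neq0$ can occur, because for $0<\sigma<1$ all other solutions of the differential equations for the coefficients are unbounded as $y\to\infty$. Hence $u$ and $\nabla u$ decay exponentially as $y\to\infty$. Thus $\MCF_s(\Gamma)$ is the space of \emph{bounded} $\Gamma$-invariant Laplace eigenfunctions.

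For $t\in\R$ let $R_t(z)=y/|z-t|^2$. Then $R_t^s$ is a Laplace eigenfunction. If $v$ is another one, the vector field $v\nabla R_t^s-R_t^s\nabla v$ is divergence-free. Its normalized flux through an edge is the \emph{period integral}
\[
 \Pi_ev(t)=\frac1\kappa\int_e\big(v\,\partial_nR_t^s-R_t^s\,\partial_nv\big)\,|dz|,
 \qquad \kappa=2s\int_\R\frac{d\xi}{(1+\xi^2)^{s+1}},
\]
whenever it converges. Here $n$ is the Euclidean unit normal pointing into $H_e$. In terms of the beta function, $\kappa=2sB(\frac12,s+\frac12)\neq0$. Flux is conformally invariant, and $|g'(t)|R_{g.t}(g.z)=R_t(z)$ for every isometry $g$. Therefore
\begin{equation}\label{cov}
 \Pi_{g.e}(v\circ g^{-1})=\tau_s(g)\Pi_ev\qquad\text{and}\qquad \Pi_{\bar e}v=-\Pi_ev.
\end{equation}

\subsection{Lifts of analytic functions}

Off the real axis, $|y|^s\phi$ is a Laplace eigenfunction if and only if
\begin{equation}\label{pde}
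 y(\phi_{xx}+\phi_{yy})+2s\phi_y=0.
\end{equation}
Since $|y|^s\tau_s(g^{-1})\phi=(|y|^s\phi)\circ g$, this equation is preserved by $\tau_s$. Let $f$ be analytic on an open arc $I\subsetneq P^1(\R)$, and let $U\subset P^1(\C)$ be open and connected with $\emptyset\neq U\cap P^1(\R)\subset I$. A \emph{lift} of $f$ to $U$ is an analytic solution of \eqref{pde} on $U$ which equals $f$ on $U\cap P^1(\R)$.

\begin{lemma}\label{lift}
There is at most one lift of $f$ to $U$. Every point, and more generally every compact subarc, of $I$ has a neighborhood to which $f$ lifts.
\end{lemma}

\begin{proof}
Near a real point write $\phi=\sum_{k\ge0}c_k(x)y^k$ with $c_0=f$. Then \eqref{pde} is equivalent to $c_1=0$ and $(k+2)(k+1+2s)c_{k+2}=-c_k''$, that is, to
\[
 \phi(x+iy)=\sum_{k\ge0}\frac{(-1)^kf^{(2k)}(x)}{d_k}\,y^{2k},\qquad d_k=\prod_{j=1}^k2j(2j-1+2s).
\]
The identity theorem now gives uniqueness. As $|d_k|\ge(2k)!$, Cauchy's estimates show that the series converges uniformly for complex $(x,y)$ near $(x_0,0)$, for any real $x_0\in I$. So $f$ lifts to a small disc centered at $x_0$. The intersection of two such discs is empty, or it is connected and meets $\R$. By uniqueness these lifts patch together. This settles the case of subarcs in $\R$, to which we can reduce by an isometry.
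\end{proof}

\section{The isomorphism between period functions and cusp forms}\label{sec_isom}

Let $\mc T$ be any ideal tessellation for $\Gamma$. We use the following two constructions.
\begin{enumerate}[(a)]
\item For $f\in\FE_s(\mc T)$ let $\phi_e$ be the lift of $f_e$ to $P^1(\C)\sm J_e$, which exists by Proposition~\ref{ext} below. On $\h$ we define
\[
 u_e=y^s\phi_e\qquad\text{and}\qquad u(f)=u_e+u_{\bar e},
\]
where $e$ is any edge.
\item For $u\in\MCF_s(\Gamma)$ let $f(u)$ be the family of the restrictions of $\Pi_eu$ to $I_e$.
\end{enumerate}
In view of \eqref{same}, the next statement contains Theorem~A.

\begin{thm}\label{main}
Let $0<\Rea s<1$. Then $u\mapsto f(u)$ is a linear isomorphism from $\MCF_s(\Gamma)$ onto $\FE_s(\mc T)$, with inverse $f\mapsto u(f)$.
\end{thm}

Proposition~\ref{utof} shows that (b) is an injective linear map into $\FE_s(\mc T)$, and Proposition~\ref{ftou} shows that (a) is a right inverse. Together they prove Theorem~\ref{main}. We begin with the existence of the lifts.

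\begin{prop}\label{ext}
Let $f\in\FE_s(\mc T)$. Then each $f_e$ has a lift $\phi_e$ to $P^1(\C)\sm J_e$. If $e$ is in standard position, then
\begin{equation}\label{bound}
 |\phi_e(z)|+|z|\,|\nabla\phi_e(z)|\ll(1+|z|)^{-2\sigma}\qquad\text{for $x\ge0$, $z\neq0$.}
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: the ends of $e$.} Let $e$ be in standard position, and let $T\colon z\mapsto z+\lambda$, $\lambda>0$, generate the stabilizer of $\infty$ in $\Gamma$. Exactly one predecessor of $e$ is vertical. It is the next vertical side to the left of $e$, and it points to the right. All other predecessors $e'$ have $\infty\in I_{e'}$. We apply (P2) to $e$, then to its vertical predecessor, and so on. By local finiteness we reach $T^{-1}.e$ after finitely many steps. Hence
\begin{equation}\label{diff}
 f_e(t)=f_e(t+\lambda)+h(t)\qquad\text{for $t>0$,}
\end{equation}
where $h$ is a finite sum of functions $f_{e'}$ that are analytic at $\infty$. By Lemma~\ref{lift}, $h$ has a lift $\chi$ near $\infty$. For some $\varrho>1$ we can thus write
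\[
 \chi(z)=|z|^{-2s}a(1/z,1/\bar z)\qquad\text{for $|z|>\varrho$,}
\]
with $a$ holomorphic near the closed bidisc of radius $1/\varrho$ about $(0,0)$.

By (P3), $t^{2s}f_e(t)$ converges as $t\to+\infty$. So $f_e(t)\to0$, and \eqref{diff} gives $a(0,0)=\lim t^{2s}h(t)=0$. It follows that $f_e(t)=\sum_{n\ge0}h(t+n\lambda)$ and that
\[
 |\chi(z)|+|z|\,|\nabla\chi(z)|\ll|z|^{-2\sigma-1}\qquad\text{for $|z|>\varrho$.}
\]
On $U=\{x>0,\ |z|>\varrho\}$ we have $|z+n\lambda|\ge\max(|z|,n\lambda)$. Therefore
\begin{equation}\label{avg}
 \phi(z)=\sum_{n\ge0}\chi(z+n\lambda)
\end{equation}
converges on $U$, with $\phi\ll|z|^{-2\sigma}$ and $\nabla\phi\ll|z|^{-2\sigma-1}$. If $\bar z$ is replaced by an independent variable, the terms of \eqref{avg} become holomorphic on $U\times U$ and remain locally uniformly $O(n^{-2\sigma-1})$. So $\phi$ is analytic and may be differentiated termwise. It is thus a lift of $f_e$ to $U$, and it obeys the bound in \eqref{bound} there.

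This bound is invariant under $\tau_s(\iota)$. The same argument at the other end of $e$ therefore gives, after enlarging $\varrho$, a lift to $\{x>0,\ |z|<1/\varrho\}$ which obeys it as well.

\textbf{Step 2: a sector.} By Lemma~\ref{lift}, $f_e$ also lifts to a neighborhood of $[1/(2\varrho),2\varrho]$. Let $S_e=\{z\neq0\mid |\arg z|<\theta\}$. For small $\theta>0$ we now have lifts to the three parts of $S_e$ where $|z|<1/\varrho$, where $1/(2\varrho)<|z|<2\varrho$, and where $|z|>\varrho$. By uniqueness they agree on the overlaps, so $f_e$ lifts to $S_e$.

The sector is invariant under dilations and under $\iota$. Hence, for given $\theta$, it defines a neighborhood $S_e$ of $I_e$ for each edge $e$ in any coordinates. Since there are finitely many orbits of edges, (P1) allows us to use the same $\theta$ for all edges.

\textbf{Step 3: the slit sphere.} Fix $e$ and choose coordinates with $J_e=[-1,1]$. Then $S_e$ is a neighborhood of $\infty$. If $e'$ is an edge with $J_{e'}\subset J_e$, the increasing affine map from $J_e$ onto $J_{e'}$ carries $S_e$ to $S_{e'}$. So there is a constant $C>0$, independent of $e'$, such that $S_{e'}$ contains all points at Euclidean distance greater than $C|J_{e'}|$ from $J_{e'}$.

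Iterating (P2) gives $f_e=\sum f_{e_n}$ on $I_e$, where the sum runs over the finitely many chains $e_n\prec\dots\prec e_1\prec e$. Let $\delta_n$ be the largest of the lengths $|J_{e_n}|$. Then $\delta_n$ decreases to $0$. Indeed, the intervals along a chain decrease strictly, while for each $\delta>0$ local finiteness allows only finitely many sides whose endpoints lie in $[-1,1]$ and are at least $\delta$ apart. By Step~2 every $f_{e_n}$, and hence $f_e$, lifts to
\[
 U_n=\{z\in\C\mid\dist(z,[-1,1])>C\delta_n\}\cup\{\infty\}.
\]
These connected sets increase to $P^1(\C)\sm J_e$. By uniqueness the lifts combine to a lift $\phi_e$ on their union.

In standard position, $\phi_e$ is analytic on $\C\sm(-\infty,0]$ and extends the two lifts of Step~1. So \eqref{bound} follows by continuity and by compactness of the remaining set $\{x\ge0,\ 1/\varrho\le|z|\le\varrho\}$.
\end{proof}

\begin{prop}\label{ftou}
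Let $f\in\FE_s(\mc T)$. Then $u=u(f)$ does not depend on the edge used to define it, $u$ is a Maass cusp form, and $f(u)=f$.
\end{prop}

\begin{proof}
Each $u_e$ is a Laplace eigenfunction on $\h$. By uniqueness of lifts, (P1) and (P2) imply
\[
 u_{g.e}=u_e\circ g^{-1}\quad(g\in\Gamma)\qquad\text{and}\qquad u_e=\sum_{e'\prec e}u_{e'}.
\]
Let $P$ be a tile and $e\in E(P)$. The second identity, applied to $\bar e$, gives
\begin{equation}\label{tile}
 u_e+u_{\bar e}=\sum_{e'\in E(P)}u_{e'}.
\end{equation}
The right hand side depends only on $P$, and the left hand side shows that it is the same for adjacent tiles. Any two tiles are joined by a finite chain of adjacent ones. So $u$ is independent of $e$, and $u\circ g^{-1}=u_{g.e}+u_{g.\bar e}=u$ for $g\in\Gamma$.

Since $y^\sigma(1+|z|)^{-2\sigma}\le1$, the estimate \eqref{bound} shows that $u_e$ is bounded on the closure of $H_e$ in $\h$. By \eqref{tile}, $u$ is bounded on each tile. There are finitely many orbits of tiles, so $u$ is bounded on $\h$. Hence $u\in\MCF_s(\Gamma)$.

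To prove $f(u)=f$ it suffices to show, for every edge $e$, that
\begin{equation}\label{repro}
 \Pi_eu_e=f_e\ \text{ on $I_e$}\qquad\text{and}\qquad\Pi_eu_e=0\ \text{ on $I_{\bar e}$,}
\end{equation}
because then $\Pi_eu=\Pi_eu_e-\Pi_{\bar e}u_{\bar e}=f_e$ on $I_e$. By \eqref{cov} we may assume that $e$ is in standard position. Fix $t\in\R\sm\{0\}$ and consider the divergence-free field
\[
 V=u_e\nabla R_t^s-R_t^s\nabla u_e=y^{2s}\big(\phi_e\nabla|z-t|^{-2s}-|z-t|^{-2s}\nabla\phi_e\big).
\]
By \eqref{bound}, in the quadrant $x\ge0$, $y>0$ we have $V\ll|z|^{2\sigma-1}$ near $0$ and $V\ll|z|^{-2\sigma-1}$ near $\infty$. So $\Pi_eu_e(t)$ converges absolutely, and the divergence theorem applies to $\{x>0,\ y>\eps\}$ with no contribution from infinity. It shows that $\kappa\,\Pi_eu_e(t)$ is the limit as $\eps\downarrow0$ of
\[
 2s\int_0^\infty\frac{\eps^{2s+1}\,\phi_e(x+i\eps)}{((x-t)^2+\eps^2)^{s+1}}\,dx
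 +\int_0^\infty\frac{\eps^{2s}\,\partial_y\phi_e(x+i\eps)}{((x-t)^2+\eps^2)^{s}}\,dx.
\]
The substitution $x=t+\eps\xi$ turns the first term into
\[
 2s\int_{-t/\eps}^\infty\frac{\phi_e(t+\eps\xi+i\eps)}{(1+\xi^2)^{s+1}}\,d\xi.
\]
As $\phi_e$ is bounded on the quadrant, this tends to $\kappa f_e(t)$ if $t>0$ and to $0$ if $t<0$. In the second term we use \eqref{bound} once more. The range $x<|t|/2$ contributes $O(\eps^{2\sigma}\log(1/\eps))$. For $x\ge|t|/2$ the integrand is $O(x^{-1-2\sigma})$ uniformly in $\eps$, and it tends to $0$ at each $x\neq t$. So the second term tends to $0$, which proves \eqref{repro}.
\end{proof}

\begin{prop}\label{utof}
Let $u\in\MCF_s(\Gamma)$. Then $f(u)\in\FE_s(\mc T)$, and $f(u)=0$ only if $u=0$.
\end{prop}

\begin{proof}
For $e$ in standard position we have
\begin{equation}\label{explicit}
 \kappa\,\Pi_eu(t)=2st\int_0^\infty\frac{y^su(iy)}{(t^2+y^2)^{s+1}}\,dy-\int_0^\infty\frac{y^su_x(iy)}{(t^2+y^2)^{s}}\,dy.
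\end{equation}
Both ends of $e$ are cuspidal, so $u(iy)$ and $u_x(iy)$ decay faster than any power as $y\to0$ and as $y\to\infty$. Differentiating under the integral sign, we see that $\Pi_eu$ is smooth on $\R$ and extends holomorphically to $\{|\Ima t|<|\Rea t|\}$. Exchanging the ends of $e$ by $\iota$ shows that it is smooth at $\infty$ as well. Together with \eqref{cov} this gives (P1) and (P3), with $\psi_e=\Pi_eu$.

Let $P$ be a tile and let $t\in\R$ not be a vertex of $P$. We cut off the vertices of $P$ by horocycles and apply the divergence theorem to $u\nabla R_t^s-R_t^s\nabla u$. As the horocycles shrink, the flux through them tends to $0$, by the exponential decay of $u$ and $\nabla u$. Hence $\sum_{e\in E(P)}\Pi_eu(t)=0$. Since $\Pi_{\bar e}=-\Pi_e$, this gives (P2).

Suppose now that $f(u)=0$. Then \eqref{explicit} vanishes for all real $t\neq0$. Its first term is odd in $t$ and its second term is even, so both integrals vanish. For $\Rea\nu>0$, $t\neq0$ and integrable $b$, Euler's integral for the gamma function shows that $\int_0^\infty b(y)(t^2+y^2)^{-\nu}dy$ is a nonzero constant multiple of
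\[
 \int_0^\infty e^{-\xi t^2}\xi^{\nu-1}\int_0^\infty e^{-\xi y^2}b(y)\,dy\,d\xi.
\]
Using the injectivity of the Laplace transform twice, we conclude that $u=u_x=0$ on $e$. The equation $u_{xx}=-u_{yy}-s(1-s)y^{-2}u$ then shows inductively that all derivatives of $u$ vanish on $e$. Laplace eigenfunctions are analytic, so $u=0$.
\end{proof}

This completes the proof of Theorem~\ref{main}, and hence of Theorem~A.

\begin{example}
In the setting of Example~\ref{modular}, the function $v=u_e$ is a Laplace eigenfunction on $\h$ with $v(z)=v(z+1)+v(z/(z+1))$ and with $y^{-s}v(x+iy)\to f_e(x)$ as $y\downarrow0$ for $x>0$. The cusp form is $v(z)+v(-1/z)$.
\end{example}

\section{The role of the choices and hypotheses}\label{sec_choices}

The choices $\choices$ enter only through the representatives $e_\alpha$ in \eqref{same}. If other choices lead to the representatives $g_\alpha.e_\alpha$, then by (P1) the components of the period function of a given cusp form change from $f_\alpha$ to $\tau_s(g_\alpha)f_\alpha$. This is the isomorphism described in \cite[Section~4]{Po12}.

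\begin{remark}
Up to normalization, the map $u\mapsto f(u)$ is the one of \cite{Po12}. There the Green form $[u,v]=u_zv\,dz+uv_{\bar z}\,d\bar z$ with $v=R_t^s$ is integrated along the edges $e_\alpha$. On a vertical line, $[u,v]=\frac12d(uv)+\frac1{2i}(uv_x-vu_x)\,dy$, and the exact term integrates to zero. So the two maps differ by the factor $\kappa/(2i)$.
\end{remark}

\begin{remark}
Condition (A) served only to produce the tessellation of Section~\ref{sec_cross}. Every cofinite Fuchsian group $\Gamma$ with cusps has an ideal tessellation: apply the convex hull construction of Epstein and Penner \cite{EP88} to a torsion-free subgroup of finite index and a $\Gamma$-invariant family of horodiscs. The result depends only on the horodiscs and is therefore $\Gamma$-invariant. Thus Theorem~\ref{main} describes the Maass cusp forms of every such group by the finite-term operator \eqref{TO}. In general, the representatives $e_\alpha$ need not be vertical.
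\end{remark}

\begin{remark}
In the presence of (P1) and (P2), condition (P3) follows from the bound $f_e(t)\ll(1+t)^{-2\sigma}$, $t>0$, for each edge in standard position. For $\PSL_2(\Z)$ a stronger statement is proved in \cite[Chapter~III]{LZ01}. Indeed, Propositions~\ref{ext} and~\ref{ftou} used (P3) only to obtain $f_e(t)\to0$ and $a(0,0)=0$ in Step~1. The first is clear from the bound. For the second, \eqref{diff} gives $t^{2s}(f_e(t)-f_e(t+N\lambda))\to Na(0,0)$ as $t\to\infty$ for each integer $N\ge1$, and the left hand side is bounded independently of $N$. So $f=f(u)$ for a cusp form $u$, and (P3) holds by Proposition~\ref{utof}.
\end{remark}

\end{document}
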